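\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\domdim}{\text{-}\mathrm{domdim}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{thmintroduction}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher Morita--Tachikawa correspondence]{A short proof of the higher Morita--Tachikawa correspondence}
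\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz's higher Morita--Tachikawa correspondence describes the endomorphism algebras of quasi-generators and quasi-cogenerators in terms of relative dominant dimension. Its proof depends on a relative version of Mueller's theorem for Noetherian algebras.

We give a short and self-contained proof which does without that theorem. Each hypothesis of the correspondence asks for a complex which is split exact over the ground ring both before and after applying $\Hom(-,M)$, and this functor exchanges the complexes required on the two sides. The proof works over every commutative ground ring, Noetherian or not.
\end{abstract}

\maketitle

\section{Introduction}

The Morita--Tachikawa correspondence says that a finite-dimensional algebra has dominant dimension at least two precisely when it is the endomorphism algebra of a generator-cogenerator (see \cite[Theorem 2]{Mue}). The correspondences of Auslander \cite{Aus}, Iyama \cite{Iya} and Iyama--Solberg \cite{IS} all arise from it by restriction. In each of them, the module linking the two algebras is projective and injective over one of the two.

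Cruz \cite{Cr} allowed this module to have any finite projective and injective dimension. Generators then give way to $n$-quasi-generators, and dominant dimension gives way to dominant dimension relative to the module. His result holds for algebras which are finitely generated and projective over a commutative Noetherian ring $R$, and it is a starting point for the higher dimensional Auslander--Iyama--Solberg correspondence of \cite{CP}. In this paper we give a direct proof of it. Below, a lattice is a module which is finitely generated and projective over $R$, all algebras are finitely generated and projective over $R$, and $D=\Hom_R(-,R)$.

\begin{thmintroduction}[see Theorem~\ref{thm:gen}]
Let $R$ be a commutative ring and $n\geq 0$. The assignments $(B,M)\mapsto(\End_B(M),M)$ and $(A,M)\mapsto(\End_A(M)^{op},M)$ are mutually inverse bijections between
\[
\Gamma_n=\{(B,M)\colon \text{the right $B$-lattice $M$ is an $n$-quasi-generator}\}
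\]
and
\[
\Lambda_n=\left\{(A,M)\colon
\begin{array}{c}
M \text{ is a left $A$-lattice},\quad M\domdim(A,R)\geq 2,\quad \pdim_AM=n,\\
DM\otimes_AM\in R\proj,\quad \Tor^A_{i}(DM,M)=0 \text{ for all } i>0
\end{array}\right\}.
\]
\end{thmintroduction}

Together with its dual, this gives the higher Morita--Tachikawa correspondence.

\begin{thmintroduction}[see Theorem~\ref{thm:MT}]
For all $n,m\geq0$, these bijections match the pairs in $\Gamma_n$ for which $M$ is an $m$-quasi-$(B,R)$-cogenerator with the pairs in $\Lambda_n$ for which $\idim_{(A,R)}M=m$.
\end{thmintroduction}

For Noetherian $R$ these are Theorems 3.3 and 3.5 of \cite{Cr}. The proof given there passes in both directions through the relative Mueller theorem \cite[Theorems 3.1.3 and 3.1.4]{Cr2}, which describes relative dominant dimension by a counit map and Tor groups over the endomorphism algebra. It also needs a comparison of that counit with the evaluation map \cite[Lemma 2.3]{Cr}, a criterion for double centraliser properties \cite[Lemma 5.1.2]{Cr2} and, for the dual statement, the left-right symmetry of relative dominant dimension \cite[Corollary 3.1.5]{Cr2}.

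We use none of these results. Instead, we read the two conditions involving tensor products as statements about split complexes (Lemma~\ref{lem:split}). On either side of the correspondence there are then two hypotheses. Each asks for a complex of the shape below which is split exact over $R$ and stays so under $\Hom(-,M)$. Here $M_i\in\add M$, and $P_i$, $Q_i$ are projective.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c}
\Gamma_n \text{ (over $B$)} & \Lambda_n \text{ (over $A$)}\\ \hline
0\to B\to M_0\to\cdots\to M_n\to 0 & 0\to P_n\to\cdots\to P_0\to M\to 0\\
Q_1\to Q_0\to M\to 0 & 0\to A\to M_0\to M_1
\end{array}
\]
The functor $\Hom(-,M)$ exchanges the two columns and preserves lengths. So both directions of the correspondence, and the equality of the two values of $n$, are obtained at once.

The duality $\Hom(-,M)$ is classical, and we claim no novelty for Lemma~\ref{lem:dual}. Using it to exchange resolutions and coresolutions is familiar from tilting theory \cite{Miy}, and from \cite[Proposition 2.1]{AS} and \cite[Proposition 2.2]{BS}. Cruz also applies it to the first row of the table. Over a field, the closest earlier treatment is that of Ma and Sauter \cite[Lemmas 2.2, 2.8, 2.9 and Corollary 2.12]{MS}, who attribute their Lemma 2.2 to Crawley-Boevey. What we add is the reading of the hypotheses just described. With it, the ground ring enters only through one lemma of linear algebra, in which no endomorphism algebra has to be identified.

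\section{Preliminaries}

Let $R$ be a commutative ring, and let $R\proj$ be the category of finitely generated projective $R$-modules. By an \textbf{algebra} we mean an $R$-algebra lying in $R\proj$. If $R$ is Noetherian, these are the projective Noetherian $R$-algebras of \cite{Cr}. A \textbf{lattice} over an algebra is a module lying in $R\proj$, and $\add M$ consists of the direct summands of finite direct sums of copies of $M$. Every definition and statement about left modules has a mirror image for right modules, which we use freely.

The kernel of a surjection of lattices is a lattice. Hence every lattice $M$ has a resolution by finitely generated projective modules, which can be chosen of length $n$ exactly when $\pdim M\leq n$. Projective modules are always taken finitely generated, and the zero module has dimension $0$.

The functor $D=\Hom_R(-,R)$ is an exact duality between left and right lattices. For a left $A$-lattice $M$, Tensor-Hom adjunction gives an isomorphism
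\begin{equation}\label{eq:adj}
D(DM\otimes_AX)\simeq\Hom_A(X,M),
\end{equation}
natural in the left $A$-module $X$. In particular, $\End_A(M)\in R\proj$ whenever $DM\otimes_AM\in R\proj$.

\subsection{Relative dominant dimension}

A finite complex is \textbf{exact} if it is exact at all terms other than its two ends, where a displayed zero counts as a term. It is \textbf{split exact} if, in addition, the kernel and the image of each of its maps are direct summands over $R$. For complexes of $A$-modules, these are the $(A,R)$-exact sequences. Equivalently, the complex is over $R$ a direct sum of complexes $K\xrightarrow{1}K$ and of complexes concentrated in an end term. Thus:
\begin{enumerate}[(S1)]
\item $D$ preserves split exactness.
\item An exact complex $T_\ell\to\cdots\to T_0\to T_{-1}\to0$ of projective $R$-modules is split exact, as one sees by splitting the surjections from right to left.
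\end{enumerate}

\begin{Def}[\cite{Cr2}]
For a left $A$-lattice $M$, we write $M\domdim(A,R)\geq2$ if there is a split exact complex $0\to A\to M_0\to M_1$ of $A$-modules, with $M_0,M_1\in\add M$, which stays exact under $\Hom_A(-,M)$.
\end{Def}

\begin{Lemma}\label{lem:split}
Let $M$ be a left $A$-lattice and $\ell\geq1$. Let
\[
P\colon\quad P_\ell\to\cdots\to P_0\to M\to0
\]
be exact, with all $P_i$ projective. Then $\Hom_A(P,M)$ is split exact if and only if $DM\otimes_AM\in R\proj$ and $\Tor_i^A(DM,M)=0$ for $0<i<\ell$.
\end{Lemma}

\begin{proof}
Put $T=DM\otimes_AP$, so that $DT\simeq\Hom_A(P,M)$ by \eqref{eq:adj}. The terms $T_i=DM\otimes_AP_i$ lie in $R\proj$, and $T_{-1}=DM\otimes_AM$ is the cokernel of $T_1\to T_0$. The second condition of the lemma says that $T$ is exact and $T_{-1}\in R\proj$. If it holds, then $DT$ is split exact by (S2) and (S1).

Conversely, if $DT$ is split exact, then so is $DDT$. The canonical map $T\to DDT$ is bijective on every $T_i$ with $i\geq0$. It is then bijective on $T_{-1}$ too, because both complexes end in a cokernel. So $T$ is split exact. In particular, $T_{-1}$ is a direct summand of $T_0$ over $R$.
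\end{proof}

\subsection{Double centraliser properties}

Let $M$ be an $(A,B)$-bimodule, with $R$ acting centrally. We write $(-)^*$ for both $\Hom_A(-,M)$ and $\Hom_B(-,M)$, and $e_X\colon X\to X^{**}$ for the natural evaluation map. We call $M$ \textbf{balanced} if the structure maps $A\to\End_B(M)$ and $B\to\End_A(M)^{op}$ are both bijective. A lattice $M$ is balanced if and only if the $(B,A)$-bimodule $DM$ is, since $D$ is a duality.

\begin{Lemma}\label{lem:dual}
Let $M$ be an $(A,B)$-bimodule with $B=\End_A(M)^{op}$.
\begin{enumerate}[\normalfont(a)]
\item If some exact complex $0\to A\to M_0\to M_1$ with $M_i\in\add{}_AM$ stays exact under $(-)^*$, then $M$ is balanced.
\item If $M$ is balanced, then $(-)^*$ gives mutually quasi-inverse $R$-linear dualities between $\add({}_AA\oplus{}_AM)$ and $\add(M_B\oplus B_B)$. They exchange ${}_AA$ with $M_B$, and ${}_AM$ with $B_B$.
\end{enumerate}
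\end{Lemma}

\begin{proof}
We have $A^*=M_B$ and $({}_AM)^*=B$. With these identifications, $e_{{}_AM}$ is the canonical isomorphism $M\to\Hom_B(B,M)$, and $e_A$ is the structure map $A\to\End_B(M)$. By additivity, $e$ is bijective on $\add{}_AM$.

(a) As $M_1^*\to M_0^*\to A^*\to0$ is exact, so is $0\to A^{**}\to M_0^{**}\to M_1^{**}$. Since $e_{M_0}$ and $e_{M_1}$ are bijective, so is the map $e_A$ between the kernels.

(b) The map $e$ is bijective on ${}_AA$ and ${}_AM$, and symmetrically on $B_B$ and $M_B$. Hence it is bijective on both additive closures.
\end{proof}

\subsection{Relative injective dimension}

For a left $A$-lattice $M$, let $\idim_{(A,R)}M$ be the least $m\geq0$ such that $\Ext_A^{m+1}(N,M)=0$ for all $A$-lattices $N$, or $\infty$ if there is no such $m$. The following standard fact (compare \cite[Remark 2.9]{Cr}) is needed only for cogenerators.

\begin{Lemma}\label{lem:idim}
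We have $\idim_{(A,R)}M=\pdim_{A^{op}}DM$.
\end{Lemma}

\begin{proof}
A projective resolution of a lattice $N$ splits over $R$, and $\Hom_A(-,DA)\simeq D$. So $\Ext_A^{i>0}(N,-)$ vanishes on $\add DA$. Let $K$ be the $m$-th syzygy in a projective resolution of $DM$. Dualising this resolution and shifting dimensions gives $\Ext_A^{m+1}(N,M)\simeq\Ext_A^1(N,DK)$. If $K$ is projective, this group is zero. Conversely, suppose it is zero for all $N$, and take an exact sequence $0\to K'\to Q\to K\to0$ with $Q$ projective. The choice $N=DK'$ shows that the dual sequence splits. Hence so does the original one, and $K$ is projective.
\end{proof}

\section{Quasi-generators}

We recall the two notions introduced in \cite[Definitions 3.1 and 3.2]{Cr}. Let $M$ be a right $B$-lattice. An \textbf{$M$-coresolution of $B$ of length $n\geq0$} is a split exact complex of $B$-modules
\[
0\to B\to M_0\to\cdots\to M_n\to0,\qquad M_i\in\add M,
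\]
which stays exact under $\Hom_B(-,M)$.

\begin{Def}
The lattice $M$ is an \textbf{$n$-quasi-generator} if $M\otimes_BDM\in R\proj$ and $n$ is the least length of an $M$-coresolution of $B$.
\end{Def}

\begin{Def}
The lattice $M$ is an \textbf{$m$-quasi-$(B,R)$-cogenerator} if $M\otimes_BDM\in R\proj$ and $m\geq0$ is least such that some split exact complex $0\to M_m\to\cdots\to M_0\to DB\to0$ of $B$-modules, with $M_i\in\add M$, stays exact under $\Hom_B(M,-)$.
\end{Def}

Since $D$ is a duality, (S1) shows that $M$ is an $m$-quasi-$(B,R)$-cogenerator if and only if the left $B$-lattice $DM$ is an $m$-quasi-generator.

The two rows of the table in the introduction are the two parts of the next result. For a left $A$-lattice $M$, we abbreviate
\begin{equation}\tag{T}\label{eq:T}
DM\otimes_AM\in R\proj\quad\text{and}\quad\Tor_i^A(DM,M)=0\text{ for all }i>0.
\end{equation}

\begin{Prop}\label{prop:rows}
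Let $A$ and $B$ be algebras and let $M\in R\proj$ be a balanced $(A,B)$-bimodule.
\begin{enumerate}[\normalfont(a)]
\item $B$ has an $M$-coresolution of length $n$ if and only if $\pdim_AM\leq n$ and \eqref{eq:T} holds.
\item $M\domdim(A,R)\geq2$ if and only if $M\otimes_BDM\in R\proj$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) By Lemma~\ref{lem:dual}(b), the rules $P=X^*$ and $X=P^*$ match, up to isomorphism, the complexes
\[
X\colon\ 0\to B\to M_0\to\cdots\to M_n\to0\qquad\text{and}\qquad P\colon\ 0\to P_n\to\cdots\to P_0\to M\to0,
\]
where $M_i\in\add M_B$ and the $P_i$ are projective $A$-modules. By definition, $X$ is an $M$-coresolution exactly when $P$ is exact and $P^*$ is split exact. An exact $P$ exists if and only if $\pdim_AM\leq n$, and in that case $\Tor_i^A(DM,M)=0$ for $i>n$. For any exact $P$, Lemma~\ref{lem:split} with $\ell=n+1$ and $P_{n+1}=0$ therefore says that $P^*$ is split exact if and only if \eqref{eq:T} holds.

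(b) In the same way, $(-)^*$ matches the complexes $0\to A\to M_0\to M_1$, where $M_i\in\add{}_AM$, with the complexes $Q\colon Q_1\to Q_0\to M\to0$, where the $Q_i$ are projective $B$-modules. So $M\domdim(A,R)\geq2$ exactly when $Q^*$ is split exact for some projective presentation $Q$ of $M_B$. Presentations exist, and Lemma~\ref{lem:split} for right modules, with $\ell=1$, gives the claim.
\end{proof}

Pairs consisting of an algebra and a module are considered up to isomorphism. The classes $\Gamma_n$ and $\Lambda_n$ are those of the introduction.

\begin{Theorem}\label{thm:gen}
For every $n\geq0$, the assignments
\[
\Phi(B,M)=(\End_B(M),M)\qquad\text{and}\qquad\Psi(A,M)=(\End_A(M)^{op},M)
\]
are mutually inverse bijections between $\Gamma_n$ and $\Lambda_n$.
\end{Theorem}

\begin{proof}
Given $(A,M)\in\Lambda_n$, put $B=\End_A(M)^{op}$. Given $(B,M)\in\Gamma_n$, put $A=\End_B(M)$. In either case the new ring lies in $R\proj$ by \eqref{eq:adj}, and $M$ is balanced by Lemma~\ref{lem:dual}(a). In the second case we apply the lemma for right modules to $0\to B\to M_0\to M_1$, with $M_1=0$ if $n=0$.

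Thus both classes consist of balanced bimodules, and $\Phi$ and $\Psi$ only change which of the two algebras is recorded. For a balanced bimodule, Proposition~\ref{prop:rows} gives
\begin{align*}
n\text{ is the least length of an $M$-coresolution of }B&\iff\pdim_AM=n\text{ and \eqref{eq:T} holds},\\
M\otimes_BDM\in R\proj&\iff M\domdim(A,R)\geq2.
\end{align*}
The conditions on the left define $\Gamma_n$, and those on the right define $\Lambda_n$.
\end{proof}

Let $\Gamma^m$ be the class of pairs $(B,M)$ in which the right $B$-lattice $M$ is an $m$-quasi-$(B,R)$-cogenerator. Define $\Lambda^m$ like $\Lambda_n$, with $\idim_{(A,R)}M=m$ in place of $\pdim_AM=n$. The dual statement \cite[Theorem 3.4]{Cr} reads as follows.

\begin{Theorem}\label{thm:cogen}
For every $m\geq0$, $\Phi$ and $\Psi$ are mutually inverse bijections between $\Gamma^m$ and $\Lambda^m$.
\end{Theorem}

\begin{proof}
As before, both classes consist of balanced bimodules over algebras. For $\Gamma^m$, this follows by applying Lemma~\ref{lem:dual}(a) to the quasi-generator $DM$.

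Let $M$ be balanced. We apply the mirror image of Proposition~\ref{prop:rows}(a) to the $(B,A)$-bimodule $DM$. As $DDM\simeq M$, its tensor condition is again \eqref{eq:T}. So $m$ is the least length of a $DM$-coresolution of ${}_BB$ if and only if \eqref{eq:T} holds and $\pdim_{A^{op}}DM=m$. By Lemma~\ref{lem:idim}, the last equality means $\idim_{(A,R)}M=m$. The remaining conditions are matched by Proposition~\ref{prop:rows}(b), applied to $M$ itself.
\end{proof}

The two theorems concern the same maps, so we may intersect them. The result is the higher Morita--Tachikawa correspondence.

\begin{Theorem}\label{thm:MT}
For all $n,m\geq0$, $\Phi$ and $\Psi$ are mutually inverse bijections between $\Gamma_n\cap\Gamma^m$ and $\Lambda_n\cap\Lambda^m$. \qed
\end{Theorem}

\section{Self-orthogonality and the ground ring}

We close with two comments on the hypotheses. Neither is used above.

\begin{Remark}
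Suppose that $R$ is a field. Then every finite-dimensional module is a lattice, every exact complex is split exact, and $\idim_{(A,R)}$ is the usual injective dimension. Applying \eqref{eq:adj} to a projective resolution of $M$ gives $D\Tor_i^A(DM,M)\simeq\Ext_A^i(M,M)$. So \eqref{eq:T} says that $M$ is self-orthogonal, and Theorems~\ref{thm:gen} and~\ref{thm:MT} become the two theorems stated in the introduction of \cite{Cr}.
\end{Remark}

\begin{Remark}
In the definition of $M\domdim(A,R)\geq2$, the splitting applies also to the last map $M_0\to M_1$. The correspondence is false without this convention.

To see this, let $R=\mathbb Z$, let $B$ be the group ring of the group of order two, and let $M=B\oplus\mathbb Z_+\oplus\mathbb Z_-$, where $\mathbb Z_+$ and $\mathbb Z_-$ are the trivial and the sign representation. Put $A=\End_B(M)$. As $B\in\add M$, Lemma~\ref{lem:dual} shows that $M$ is balanced and is projective over $A$. In particular, \eqref{eq:T} holds. Applying $(-)^*$ to a projective presentation of $M_B$ gives an exact complex $0\to A\to M_0\to M_1$ which stays exact under $(-)^*$. The map $A\to M_0$ splits over $\mathbb Z$, since its cokernel embeds in $M_1$. However, $M\otimes_BDM$ has the direct summand $\mathbb Z_+\otimes_BD\mathbb Z_-\simeq\mathbb Z/2\mathbb Z$, so $(B,M)\notin\Gamma_0$.
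\end{Remark}

\end{document}
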